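\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{ass}[theorem]{Assumption}
\newtheorem*{ex*}{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\CP}{\mathcal{C}^\infty_P}

\title{Exotic forests and the minimal number of force evaluations for the weak integration of SDEs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how many evaluations of the coefficients per step are needed to reach weak order $p$, among all randomized one-step integrators. The answer is $\lceil p/2\rceil$ for the overdamped Langevin equation and $p$ for general uniformly elliptic stochastic differential equations (SDEs). The constructions work in every dimension $d$ and make their evaluations in parallel. The matching lower bounds hold for $d\geq p$ and allow adaptive evaluations. In particular, we obtain an explicit Langevin integrator of weak order two with a single force evaluation. The analysis rests on integration by parts against the law of the evaluation points, with Taylor expansions written as exotic forests.
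\end{abstract}

\section{Introduction}

We are interested in the weak approximation of the equation
\begin{equation}\label{eq:sde}
dX(t)=f(X(t))\,dt+\sigma(X(t))\,dW(t),\qquad X(0)=x\in\R^d,
\end{equation}
where $f$ and $\sigma$ are smooth and globally Lipschitz, the matrix $a=\sigma\sigma^T$ is uniformly elliptic, and $W$ is a Wiener process of any dimension. Our main example is the overdamped Langevin equation
\begin{equation}\label{eq:langevin}
dX(t)=-\nabla V(X(t))\,dt+dW(t),
\end{equation}
where the noise level has been normalized by a change of time. A one-step integrator with step size $h$, started at $X_0=x$, has (local) weak order $p$ if
\begin{equation}\label{eq:order}
\big|\E[\phi(X_1)]-\E[\phi(X(h))]\big|\leq Ch^{p+1}
\end{equation}
for all test functions $\phi$. In molecular dynamics and in statistics, the cost of a step is usually that of evaluating the force $f=-\nabla V$. This raises a basic question: \emph{how many evaluations per step does weak order $p$ require?}

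For deterministic Runge--Kutta methods, this is the classical problem of the Butcher barriers \cite{Butcher}. For SDEs it has been studied within the class of stochastic Runge--Kutta methods. We mention the second order methods of R\"o{\ss}ler \cite{Rossler}, the four-stage third order method of Debrabant for additive noise \cite{Debrabant}, and the recent second order methods of Busnot Laurent, Debrabant and Kv{\ae}rn{\o} \cite{BDK}, which optimize the number of evaluations in that class. For \eqref{eq:langevin}, the recent schemes analysed in \cite{Ye} reach weak order two with two or three evaluations. The method of Leimkuhler and Matthews \cite{LM} uses a single evaluation and has order two for the invariant measure, but its weak order is one \cite{Vilmart,BLPV}.

An explicit Runge--Kutta method with constant coefficients needs at least $p$ stages for weak order $p$, as one sees by computing $\E[X_1]$ for a quadratic potential. For a general drift, its order conditions contain the deterministic ones, so it needs more than $p$ stages when $p\geq5$. Arbitrary weak order can be reached by other means, such as cubature on Wiener space \cite{LyonsVictoir} or signed combinations of random grids \cite{AlfonsiBally}. To our knowledge, the minimal number of evaluations over all one-step methods was not known for any $p\geq 2$.

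In this paper we find this number for every $p$. It equals $\lceil p/2\rceil$ for \eqref{eq:langevin} and $p$ for \eqref{eq:sde}, as soon as $d\geq p$ (see Table \ref{table:counts}). Thus the noise removes the Butcher barriers, and the gradient structure halves the remaining cost. The simplest new method is
\begin{equation}\label{eq:scheme2}
\begin{aligned}
Y_n&=X_n+\frac{\sqrt h}{2}(\xi_n+\chi_n),\\
X_{n+1}&=X_n+hf(Y_n)+\sqrt h\,\xi_n+\frac{\sqrt h}{2}\,\frac{h|f(Y_n)|^2}{1+h|f(Y_n)|^2}\,\chi_n,
\end{aligned}
\end{equation}
where $\xi_n,\chi_n\sim\mathcal N(0,I_d)$ are independent. It has weak order two for \eqref{eq:langevin} and evaluates the force once.

\begin{table}[tbh]
\centering
\begin{tabular}{|l|c|c|c|c|c|c|c|c|}
\hline
Weak order $p$ &1&2&3&4&5&6&7&8\\
\hline
Explicit Runge--Kutta, general drift (at least) &1&2&3&4&6&7&9&11\\
\hline
Optimal method for \eqref{eq:sde} &1&2&3&4&5&6&7&8\\
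\hline
Optimal method for \eqref{eq:langevin} &1&1&2&2&3&3&4&4\\
\hline
\end{tabular}
\caption{Number of evaluations per step. The first row lists the deterministic barriers \cite{Butcher}. The other two are given by Theorems \ref{thm:general} and \ref{thm:langevin}, for $d\geq p$.}
\label{table:counts}
\end{table}

Our forest notation comes from the exotic aromatic B-series of Laurent and Vilmart \cite{LV}, developed further in \cite{Bronasco,BL}. In \cite{LV}, weak Taylor expansions are written with graphs that do not depend on $d$. These graphs are then rewritten with two rules: integration by parts against the invariant measure, which plugs an edge into every node in turn, and the symmetry of $f'$. We integrate by parts against the law of a random evaluation point. Together with the symmetry of $f'$, this shows that several nodes of a forest can share one evaluation.

Some other ingredients are known. Estimating derivatives from one randomly perturbed evaluation goes back at least to \cite{PT}. Polynomial corrections of a Gaussian transition are used in \cite{AitSahalia,TY}. Products of independent evaluations appear in exact simulation \cite{BR} and in first-order rejection sampling \cite{CCDR}, where the number of evaluations is random and unbounded. The factor two has an analogue in the Lanczos method for symmetric matrices \cite{GM}. Our lower bound uses the duality that underlies the theory of ridge functions \cite{LP} and John's equation for the X-ray transform \cite{John}.

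We count evaluations in the worst case, for methods that keep no memory from one step to the next and do not evaluate derivatives of the coefficients. We do not determine the minimum for $d<p$, we do not treat degenerate noise, and we make no attempt to optimize the error constants, which depend on $d$.

Section \ref{sec:prelim} fixes the class of methods and states the main results. In Section \ref{sec:forests}, we show how to split an exotic forest into few pieces, each of which costs one evaluation. Section \ref{sec:construction} builds the integrators from this splitting, and Section \ref{sec:barriers} proves that they are optimal.

\section{Preliminaries}\label{sec:prelim}

Let $\CP$ be the space of smooth functions on $\R^d$ of which every derivative, including the function itself, is bounded by $C(1+|x|^m)$ for some $C$ and $m$. We call these numbers the growth constants of the function.

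\begin{ass}\label{ass:general}
The coefficients $f$ and $\sigma$ are globally Lipschitz, their components belong to $\CP$, and $\lambda I\leq a(x)\leq\lambda^{-1}I$ for some $\lambda>0$ and all $x$.
\end{ass}

The Langevin equation \eqref{eq:langevin} corresponds to the following special case.

\begin{ass}\label{ass:gradient}
Assumption \ref{ass:general} holds with $\sigma=I$ and $f=-\nabla V$.
\end{ass}

Throughout, $h\in(0,1]$ and $\delta=\sqrt h$. We write $\OO(\delta^k)$ for a quantity bounded by $C(1+|x|^m)\delta^k$ for all $x$ and $h$. Here $C$ and $m$ may depend on $d$ and on the method, but they depend on $f$, $\sigma$ and $\phi$ only through $\lambda$ and their Lipschitz and growth constants. The generator of \eqref{eq:sde} is $\LL=f\cdot\nabla+\frac12a:\nabla^2$. For $\phi\in\CP$, It\^o's formula gives
\begin{equation}\label{eq:exact}
\E[\phi(X(h))]=\sum_{j=0}^p\frac{h^j}{j!}\LL^j\phi(x)+\OO(h^{p+1}).
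\end{equation}

\begin{definition}\label{def:method}
An \emph{integrator with $s$ evaluations} computes, from $x$, $h$ and a random seed $\omega$,
\[
\begin{aligned}
Y_k&=y_k(x,h,\omega,A_1,\dots,A_{k-1}),\qquad A_k=(f(Y_k),a(Y_k)),\qquad k=1,\dots,s,\\
X_1&=\Psi(x,h,\omega,A_1,\dots,A_s).
\end{aligned}
\]
The maps $y_k$ and $\Psi$ are measurable. Neither these maps nor the law of $\omega$ depend on $f$ and $\sigma$, and a new independent seed is drawn at each step. The integrator is \emph{parallel} if the points $Y_k$ do not depend on the answers $A_l$. It has \emph{weak order $p$} under one of the above assumptions if the left-hand side of \eqref{eq:order} is $\OO(h^{p+1})$ for all $\phi\in\CP$ and all coefficients satisfying that assumption.
\end{definition}

This definition contains all explicit Runge--Kutta methods, with constant or random coefficients. One evaluation returns the whole vector $f$ and the whole matrix $a$ at one point.

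\begin{remark}\label{rem:global}
Suppose that an integrator of weak order $p$ also satisfies, for all $k\geq 2$,
\begin{equation}\label{eq:stability}
|\E[X_1-x]|\leq C(1+|x|)h,\qquad \E|X_1-x|^k\leq C_k(1+|x|)^kh^{k/2}.
\end{equation}
Then $\E|X_1|^{2k}\leq|x|^{2k}+C_k'h(1+|x|^{2k})$, so the numerical moments stay bounded on finite time intervals. By Milstein's theorem \cite[Chap.~2.2]{MT}, the global error satisfies $|\E[\phi(X_n)]-\E[\phi(X(nh))]|\leq C(\phi,x,T)h^p$ for $nh\leq T$.
\end{remark}

We can now state the two main results.

\begin{theorem}\label{thm:langevin}
For all $p,d\geq1$, there is a parallel integrator with $\lceil p/2\rceil$ evaluations that has weak order $p$ and satisfies \eqref{eq:stability} under Assumption \ref{ass:gradient}. If $d\geq p$, no integrator with fewer evaluations has weak order $p$ under this assumption.
\end{theorem}

\begin{theorem}\label{thm:general}
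For all $p,d\geq1$, there is a parallel integrator with $p$ evaluations that has weak order $p$ and satisfies \eqref{eq:stability} under Assumption \ref{ass:general}. If $d\geq p$, no integrator with fewer evaluations has weak order $p$, even for $\sigma=I$.
\end{theorem}

\section{Exotic forests and clusters}\label{sec:forests}

In this section, Assumption \ref{ass:gradient} holds. We set $u=-V$, so that $f=\nabla u$. Subscripts on $u$ denote derivatives, whether they are indices, multi-indices or vectors.

\subsection{The weight of an exotic forest}

We recall the part of \cite{LV} that we need. An exotic forest has a root, $n$ other nodes with one outgoing edge each, and $l$ \emph{lianas}. A liana is an unoriented edge whose two ends are attached to nodes or to the root. The order of the forest is $n+l$.

To obtain the associated elementary differential, give an index to each edge and each liana. A node stands for the component of $f$ named by its outgoing edge, differentiated once for every incoming edge and liana end. The root stands for $\phi$, differentiated in the same way. One multiplies these factors and sums over all indices.

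By the Leibniz rule, applying $f\cdot\nabla$ adds a node and plugs its edge in all possible places, while applying $\Delta$ adds a liana in all possible places. Hence, for $j\geq1$, $\LL^j\phi$ is a linear combination of forests of order $j$ whose root is differentiated at least once. The part without nodes is $(\Delta/2)^j\phi$. For instance,
\begin{equation}\label{eq:L2}
\LL^2\phi=\phi'f'f+\tfrac12\phi'\Delta f+\phi''(f,f)+\sum_i\phi''(e_i,f'e_i)+(\Delta\phi)'f+\tfrac14\Delta^2\phi.
\end{equation}

Once the indices are fixed, each node is a derivative $u_\mu$ with $|\mu|\geq1$. We give $u_\mu$ the \emph{weight} $|\mu|$, and we add weights in products. Every edge and every liana has two ends, and each end is one derivative of $u$ or of $\phi$. A forest of order $j$ thus carries $2j$ derivatives in total, and we obtain
\begin{equation}\label{eq:Lj}
\LL^j\phi=(\Delta/2)^j\phi+\sum_{1\leq|\alpha|\leq2j-1}Q_{j,\alpha}\,\partial^\alpha\phi,
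\end{equation}
where $Q_{j,\alpha}$ is a universal polynomial in the variables $u_\mu$, homogeneous of weight $2j-|\alpha|$.

\subsection{Integration by parts against the law of an evaluation point}

Let $\chi\sim\mathcal N(0,I_d)$, with density $\gamma$. For $F\in\CP$, integration by parts gives
\[
\E[\chi_iF(x+\delta\chi)]=\delta\,\E[\partial_iF(x+\delta\chi)].
\]
If $F$ is a product of components of $f$, the right-hand side is the sum over all ways of plugging an edge with index $i$ into one of the factors. This resembles the operation of \cite[Sect.~4.2]{LV}. The left-hand side uses only one value of $f$, however many factors there are. This motivates the following definition.

\begin{definition}
A \emph{cluster} is an expression $\partial^\mu(f^\beta)$ with $\mu,\beta\in\N^d$, where $f^\beta=\prod_if_i^{\beta_i}$. It is a polynomial in the derivatives of $u$, homogeneous of weight $|\mu|+|\beta|$. We denote by $\EE_s$ the linear span of the products of $s$ clusters.
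\end{definition}

The constant $1$ is a cluster, so $\EE_s\subset\EE_{s+1}$. Moreover, $\EE_1\EE_{s-1}\subset\EE_s$, and $\EE_1$ is stable under differentiation. The next lemma shows that each cluster can be estimated to high order from one evaluation.

\begin{lemma}\label{lem:kernel}
Fix $p\geq1$. For $|\mu|\leq2p+1$, define the polynomial
\[
\kappa_\mu=\frac1\gamma\sum_{k\geq0,\ |\mu|+2k\leq2p+1}\frac{(-1)^{|\mu|+k}}{2^kk!}\,\partial^\mu\Delta^k\gamma .
\]
Then $\E[\kappa_\mu(\chi)]=0$ for $\mu\neq0$, and for all $F\in\CP$,
\begin{equation}\label{eq:kernel}
\E[\kappa_\mu(\chi)F(x+\delta\chi)]=\delta^{|\mu|}\partial^\mu F(x)+\OO(h^{p+1}).
\end{equation}
\end{lemma}

\begin{proof}
Every polynomial $R$ satisfies $\E[R(\chi)]=(e^{\Delta/2}R)(0)$. If $P$ is a polynomial of degree at most $2p+1$, integration by parts therefore gives
\[
\E[\kappa_\mu(\chi)P(\chi)]=\E[(e^{-\Delta/2}\partial^\mu P)(\chi)]=\partial^\mu P(0).
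\]
The choice $P=1$ proves the first claim. For the second, take for $P$ the Taylor polynomial of degree $2p+1$ of $z\mapsto F(x+\delta z)$. The remainder is bounded by $C\delta^{2p+2}|z|^{2p+2}(1+|x|+|z|)^m$.
\end{proof}

\subsection{Splitting forests into clusters}

A forest of order $p$ may have $p$ nodes, which suggests $p$ evaluations. The following theorem is the reason why half of them suffice.

\begin{theorem}\label{thm:split}
For $s\geq1$, every polynomial in the variables $u_\mu$ of weight at most $4s-1$ belongs to $\EE_s$.
\end{theorem}

\begin{ex*}
Since $f'$ is symmetric, $f'f=\frac12\nabla|f|^2$ has its components in $\EE_1$. Those of $f'f'f=\frac12f'\nabla|f|^2$ are then in $\EE_2$. The theorem says that the components of $f'f'f'f$, which have weight $7$, are still in $\EE_2$.
\end{ex*}

We say that a product $u_\mu u_\nu$ has \emph{type} $(k,l)$ if $|\mu|=k\geq l=|\nu|$. The proof relies on the following rewriting rules, which move derivatives from one node to another.

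\begin{lemma}\label{lem:rules}
Every product of type $(2,1)$ belongs to $\EE_1$. A product of type $(k,l)\in\{(2,2),(3,2),(3,3)\}$ is the sum of an element of $\EE_1$ and a linear combination of products of types $(k',l')$ with $k'+l'=k+l$ and $k'>k$.
\end{lemma}

\begin{proof}
For type $(2,1)$, we use the symmetry of the second derivatives:
\[
2u_{ij}u_k=\partial_i(u_ju_k)+\partial_j(u_iu_k)-\partial_k(u_iu_j).
\]
Since $\EE_1$ is stable under differentiation, the case of type $(2,2)$ follows from
\[
u_{ij}u_{kl}=\partial_l(u_{ij}u_k)-u_{ijl}u_k .
\]
For type $(3,2)$, let $v,w\in\R^d$. The Leibniz rule gives
\begin{align*}
\partial_v\partial_w(u_{vv}u_w)&=u_{vvv}u_{ww}+u_{vvw}u_{vw}+u_{vww}u_{vv}+u_{vvvw}u_w,\\
\partial_w^2(u_{vv}u_v)&=2u_{vvw}u_{vw}+u_{vww}u_{vv}+u_{vvww}u_v,\\
\partial_v^2(u_{ww}u_v)&=u_{vvv}u_{ww}+2u_{vww}u_{vv}+u_{vvww}u_v.
\end{align*}
The left-hand sides belong to $\EE_1$, by the case of type $(2,1)$. Combining the three lines with the coefficients $4$, $-2$ and $-1$, we find
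\[
3u_{vvv}u_{ww}+4u_{vvvw}u_w-3u_{vvww}u_v\in\EE_1 .
\]
By polarization in $v$ and in $w$, the products $u_{vvv}u_{ww}$ span all products of type $(3,2)$. This proves the claim for that type.

Finally, a product of type $(3,3)$ can be written as $u_\mu\,\partial_iu_\nu=\partial_i(u_\mu u_\nu)-(\partial_iu_\mu)u_\nu$ with $|\mu|=3$ and $|\nu|=2$. The last term has type $(4,2)$. By the previous case, $\partial_i(u_\mu u_\nu)$ belongs to $\EE_1$ up to products of types $(5,1)$ and $(4,2)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:split}]
Each variable $u_\mu$ is a cluster, and so is each product of variables of weight one. The only other monomials of weight at most $3$ have type $(2,1)$. Lemma \ref{lem:rules} thus gives the case $s=1$.

Let $s\geq2$ and assume the result for $s-1$. Let $M$ be a nonconstant monomial of weight at most $4s-1$. Denote by $k\geq l$ the two largest weights of its factors, with $l=0$ if there is only one factor. We argue by descending induction on $k$ and distinguish three cases.
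\begin{itemize}
\item If $k\geq4$, write $M=u_\mu M'$ with $|\mu|=k$. The weight of $M'$ is at most $4(s-1)-1$, so $M\in\EE_1\EE_{s-1}\subset\EE_s$.
\item If $l\leq1$, then $M=u_\mu f^\beta\in\EE_2\subset\EE_s$.
\item Otherwise, $M=u_\mu u_\nu M'$, where $u_\mu u_\nu$ has type $(2,2)$, $(3,2)$ or $(3,3)$. Since $k+l\geq4$, we have $M'\in\EE_{s-1}$. By Lemma \ref{lem:rules}, $M$ is the sum of an element of $\EE_1\EE_{s-1}$ and of monomials that have the same weight as $M$ and a larger value of $k$. These belong to $\EE_s$ by the descending induction.\qedhere
\end{itemize}
\end{proof}

\section{Construction of integrators with few evaluations}\label{sec:construction}

\subsection{Weak order two with one evaluation}

We begin with the scheme \eqref{eq:scheme2}, in which the cluster $\frac12\nabla|f|^2$ replaces the second Runge--Kutta stage.

\begin{proposition}
Under Assumption \ref{ass:gradient}, the scheme \eqref{eq:scheme2} has weak order two and satisfies \eqref{eq:stability}.
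\end{proposition}

\begin{proof}
For fixed $x$, the quantity $\E[\phi(X_1)]$ is a smooth function of $\delta\in[-1,1]$, and each of its derivatives in $\delta$ is $\OO(1)$. It is even, because $X_1$ is unchanged when $\delta$, $\xi$ and $\chi$ all change sign. It therefore suffices to compute its Taylor coefficients up to $\delta^4$. With $\zeta=\xi+\chi$, we have
\[
X_1=x+\delta\xi+\delta^2f+\frac{\delta^3}{2}\big(f'\zeta+|f|^2\chi\big)+\delta^4\Big(\frac18f''(\zeta,\zeta)+\frac12(f\cdot f'\zeta)\chi\Big)+\cdots .
\]
The coefficient of $\delta^2$ in $\E[\phi(X_1)]$ is $\LL\phi$. The coefficient of $\delta^4$ is
\[
\tfrac12\phi'(f')^Tf+\tfrac14\phi'\Delta f+\tfrac12\phi''(f,f)+\tfrac12\sum_i\phi''(e_i,f'e_i)+\tfrac12(\Delta\phi)'f+\tfrac18\Delta^2\phi .
\]
Since $f'$ is symmetric, this is $\frac12\LL^2\phi$ by \eqref{eq:L2}, and we conclude with \eqref{eq:exact}. The bounds \eqref{eq:stability} follow from the linear growth of $f$ and the inequality $t^2/(1+t^2)\leq t$ for $t\geq0$.
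\end{proof}

\subsection{From polynomial weights to integrators}

For higher orders, it is simpler to correct the law of the Gaussian increment than to write a formula like \eqref{eq:scheme2}. We use a polynomial $r(z)$, $z\in\R^d$, whose coefficients are computed from the evaluations and from the random vectors used to choose the evaluation points. Let $\mathcal F$ be the $\sigma$-field generated by these data, and let $\chi\sim\mathcal N(0,I_d)$ be independent of $\mathcal F$. We set
\[
S=a(x)^{1/2},\qquad\rho=\delta(1+|x|),\qquad T(t)=\max\big(-\tfrac12,\min(t,\tfrac12)\big).
\]
The integrator is
\begin{equation}\label{eq:scheme}
X_1=x+\delta SZ,\quad\text{where, given $\mathcal F$, $Z$ has density proportional to }\big(1+T(r(z))\big)\gamma(z).
\end{equation}
To sample $Z$, draw standard Gaussian vectors $z$ until one is kept, each with probability $\frac23(1+T(r(z)))$. This takes at most three draws on average and no further evaluation of the coefficients.

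\begin{proposition}\label{prop:weights}
Assume that the following hold:
\begin{enumerate}
\item[(a)] $\E[r(\chi)\mid\mathcal F]=0$;
\item[(b)] $\|r(\chi)\|_{L^k}\leq C_k(\rho+\rho^{2p})$ for all $k\geq1$, where $C_k$ depends on the coefficients only through $\lambda$ and their Lipschitz and growth constants;
\item[(c)] $\E[(1+r(\chi))\phi(x+\delta S\chi)]=\sum_{j=0}^p\frac{h^j}{j!}\LL^j\phi(x)+\OO(h^{p+1})$ for all $\phi\in\CP$.
\end{enumerate}
Then the scheme \eqref{eq:scheme} has weak order $p$ and satisfies \eqref{eq:stability}.
\end{proposition}

\begin{proof}
Write $r=r(\chi)$, $t=T(r)$ and $\bar t=\E[t\mid\mathcal F]$. By the definition of the scheme,
\[
\E[\phi(X_1)]=\E\Big[\frac{1+t}{1+\bar t}\,\phi(x+\delta S\chi)\Big],\qquad 0<\frac{1+t}{1+\bar t}\leq3 .
\]
We have $|t-r|\leq|r|\mathbf 1_{|r|>1/2}\leq2^{2p+1}|r|^{2p+2}$, so (b) gives $\|t-r\|_{L^2}=\OO(h^{p+1})$. By (a), $\bar t=\E[t-r\mid\mathcal F]$, so also $\|\bar t\|_{L^2}=\OO(h^{p+1})$. It follows that
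\[
\frac{1+t}{1+\bar t}-(1+r)=(t-r)-\bar t\,\frac{1+t}{1+\bar t}
\]
is $\OO(h^{p+1})$ in $L^2$. The Cauchy--Schwarz inequality, (c) and \eqref{eq:exact} give the weak order.

The density of $Z$ is at most $3\gamma$, which proves the second bound in \eqref{eq:stability}. Since $\chi$ is centred and independent of $\bar t$, we also have
\[
|\E[Z]|=\Big|\E\Big[\frac{t\chi}{1+\bar t}\Big]\Big|\leq2\sqrt d\,\|t\|_{L^2}\leq C\min(1,\rho+\rho^{2p})\leq2C\rho .
\]
This proves the first bound.
\end{proof}

\subsection{Arbitrary order for the Langevin equation}

\begin{proof}[Proof of the existence part of Theorem \ref{thm:langevin}]
Let $s=\lceil p/2\rceil$. Here $S=I$. We draw independent vectors $\chi_1,\dots,\chi_s\sim\mathcal N(0,I_d)$ and evaluate
\[
g_k=\delta f(x+\delta\chi_k),\qquad k=1,\dots,s.
\]
For $j\leq p$, the polynomial $Q_{j,\alpha}$ in \eqref{eq:Lj} has weight $2j-|\alpha|\leq2p-1\leq4s-1$. By Theorem \ref{thm:split} and homogeneity, it is a linear combination of nonzero products
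\[
\Pi=\prod_{k=1}^s\partial^{\mu_k}(f^{\beta_k}),\qquad\sum_{k=1}^s\big(|\mu_k|+|\beta_k|\big)=2j-|\alpha|\geq1.
\]
The coefficients of this combination do not depend on $V$, and we fix them once and for all. In each such product, at least one $\beta_k$ is nonzero. Let $\widehat Q_{j,\alpha}$ be the same linear combination of the random variables
\[
\widehat\Pi=\prod_{k=1}^s\kappa_{\mu_k}(\chi_k)\,g_k^{\beta_k}.
\]
The $s$ factors of $\widehat\Pi$ are independent. Applying \eqref{eq:kernel} to each function $f^{\beta_k}$, we get
\begin{equation}\label{eq:Qhat}
\E[\widehat Q_{j,\alpha}]=\delta^{2j-|\alpha|}Q_{j,\alpha}(x)+\OO(h^{p+1}).
\end{equation}
We now define
\begin{equation}\label{eq:r}
r(z)=\sum_{j=1}^p\frac1{j!}\sum_{1\leq|\alpha|\leq2j-1}\widehat Q_{j,\alpha}\,\kappa_\alpha(z)
\end{equation}
and check the hypotheses of Proposition \ref{prop:weights}.

Condition (a) holds because $\E[\kappa_\alpha(\chi)]=0$ for $\alpha\neq0$. For (b), note that $|g_k|\leq C\rho(1+|\chi_k|)$ and that each monomial of $r$ has degree between $1$ and $2p-1$ in $(g_1,\dots,g_s)$. For (c), we use the independence of $\chi$ and $\mathcal F$, together with \eqref{eq:kernel}, \eqref{eq:Qhat} and \eqref{eq:Lj}:
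\begin{align*}
\E[r(\chi)\phi(x+\delta\chi)]&=\sum_{j=1}^p\frac{h^j}{j!}\sum_\alpha Q_{j,\alpha}(x)\,\partial^\alpha\phi(x)+\OO(h^{p+1})\\
&=\sum_{j=1}^p\frac{h^j}{j!}\big(\LL^j-(\Delta/2)^j\big)\phi(x)+\OO(h^{p+1}).
\end{align*}
Adding $\E[\phi(x+\delta\chi)]=\sum_{j=0}^p\frac{h^j}{j!}(\Delta/2)^j\phi(x)+\OO(h^{p+1})$ gives (c).
\end{proof}

\begin{remark}
View \eqref{eq:r} as a polynomial in the $2s+1$ vectors $z,\chi_k,g_k$. Conditions (a), (b) and (c) are preserved if one applies the same orthogonal matrix to all of these vectors, because the Gaussian law and the generator are equivariant under orthogonal maps. We may therefore average $r$ over the orthogonal group. The resulting integrator is isometric equivariant in law. By the first fundamental theorem of invariant theory \cite{Weyl}, $r$ becomes a polynomial in the inner products of these vectors, of degree bounded in terms of $p$. For fixed $p$, and once its coefficients are computed, a step then costs $s$ force evaluations and on average $O(d)$ other operations.
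\end{remark}

\subsection{General drift and multiplicative noise}

Without the gradient structure, Lemma \ref{lem:rules} is not available, and we give each differentiated node its own evaluation.

\begin{proof}[Proof of the existence part of Theorem \ref{thm:general}]
Expand $\LL^j\phi(x)$, $1\leq j\leq p$, by the Leibniz rule. Each term is a constant times $\partial^\alpha\phi$, with $\alpha\neq0$, times $j$ factors, one for each copy of $\LL$. A factor is either $\partial^\mu f_i$, to which we give the weight $|\mu|+1$, or $\partial^\mu a_{il}$, to which we give the weight $|\mu|$. The total weight of the factors is $2j-|\alpha|$. The terms of weight zero add up to $\LL_x^j\phi(x)$, where $\LL_x=\frac12a(x):\nabla^2$ has frozen coefficients. The factor coming from the leftmost copy of $\LL$ is never differentiated, so each term has at most $p-1$ differentiated factors.

We evaluate the coefficients at $x$ and at $x+\delta\chi_k$, for $k=1,\dots,p-1$, where the $\chi_k$ are independent standard Gaussian vectors. We set
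\[
g_0=\delta f(x),\qquad g_k=\delta f(x+\delta\chi_k),\qquad b_k=a(x+\delta\chi_k)-a(x).
\]
In each term of positive weight, number the differentiated factors and make the following substitutions.
\begin{itemize}
\item An undifferentiated factor $f_i$ becomes $(g_0)_i$, and an undifferentiated factor $a_{il}$ is kept as $a_{il}(x)$.
\item The $k$-th differentiated factor becomes $\kappa_\mu(\chi_k)(g_k)_i$ if it is $\partial^\mu f_i$, and $\kappa_\mu(\chi_k)(b_k)_{il}$ if it is $\partial^\mu a_{il}$.
\item The factor $\partial^\alpha\phi$ becomes $\kappa^S_\alpha(z)$, the linear combination of the $\kappa_\beta(z)$, $|\beta|=|\alpha|$, for which
\[
\E[\kappa^S_\alpha(\chi)\phi(x+\delta S\chi)]=\delta^{|\alpha|}\partial^\alpha\phi(x)+\OO(h^{p+1}).
\]
It is given by \eqref{eq:kernel} and the chain rule. Its coefficients are polynomials in $S^{-1}$, so they are bounded.
\end{itemize}
Let $r(z)$ be the sum of all the resulting terms, those coming from $\LL^j$ being divided by $j!$.

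Condition (a) of Proposition \ref{prop:weights} holds because $\alpha\neq0$. Each term of $r$ contains between $1$ and $p$ factors $g_k$ or $b_k$. Since $|g_0|\leq C\rho$, $|g_k|+|b_k|\leq C\rho(1+|\chi_k|)$ for $k\geq 1$, and $a$ is bounded, condition (b) follows. By independence and Lemma \ref{lem:kernel},
\[
\E[r(\chi)\phi(x+\delta S\chi)]=\sum_{j=1}^p\frac{h^j}{j!}(\LL^j-\LL_x^j)\phi(x)+\OO(h^{p+1}).
\]
Adding $\E[\phi(x+\delta S\chi)]=\sum_{j=0}^p\frac{h^j}{j!}\LL_x^j\phi(x)+\OO(h^{p+1})$ gives (c).
\end{proof}

\section{Order barriers}\label{sec:barriers}

We now show that the previous integrators are optimal. The obstruction is a single forest, the chain $\phi'f'\cdots f'f$, and it is already visible for affine drifts. We take $\sigma=I$, $x=0$ and
\[
f_\theta(y)=Ay+c,\qquad\theta=(A,c)\in\Theta .
\]
For a given $s\geq0$, we treat two cases together.
\begin{itemize}
\item In the \emph{general case}, $\Theta=\R^{d\times d}\times\R^d$ and $q=s+1$.
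\item In the \emph{gradient case}, $\Theta$ is the subspace where $A$ is symmetric, and $q=2s+1$.
\end{itemize}
We write $\E_\theta$ for the expectation when the drift is $f_\theta$.

\begin{theorem}\label{thm:barrier}
Let $d\geq q$, let $\mathcal K\subset\Theta$ be a closed ball of positive radius, and let $\phi$ be a smooth compactly supported function equal to $y\mapsto e_q\cdot y$ near $0$. There exist $c_0,h_0>0$ such that every integrator with $s$ evaluations satisfies
\[
\sup_{\theta\in\mathcal K}\big|\E_\theta[\phi(X_1)]-\E_\theta[\phi(X(h))]\big|\geq c_0h^q,\qquad0<h\leq h_0 .
\]
\end{theorem}

This completes the proofs of the main results. Indeed, let $d\geq p$. If $s<p$ in the general case, or $s<\lceil p/2\rceil$ in the gradient case, then $q\leq p\leq d$. The Lipschitz and growth constants of $f_\theta$ are uniform on $\mathcal K$, so weak order $p$ would bound the supremum above by $Ch^{q+1}$. This is a contradiction for small $h$.

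To prove Theorem \ref{thm:barrier}, we construct a signed measure on $\Theta$ that annihilates every integrator but not the exact solution. For $1\leq i\leq q$ and $1\leq k\leq q-1$, define the elements of $\Theta$
\[
\theta_{i0}=(0,e_i),\qquad
\theta_{ik}=\begin{cases}(e_ie_k^T,0)&\text{in the general case},\\(e_ie_k^T+e_ke_i^T,0)&\text{in the gradient case}.\end{cases}
\]
Let $D_{ik}$ be the derivative in the direction $\theta_{ik}$. We consider the differential operator of order $q$ with constant coefficients
\[
\DD=\det\,(D_{ik})_{1\leq i\leq q,\ 0\leq k\leq q-1}.
\]

\begin{lemma}\label{lem:blind}
For every integrator with $s$ evaluations, every $h$ and every $\eta\in\mathcal C_c^\infty(\Theta)$,
\[
\int_\Theta\E_\theta[\phi(X_1)]\,\DD\eta(\theta)\,d\theta=0 .
\]
\end{lemma}

\begin{proof}
For points $y_1,\dots,y_k\in\R^d$, let
\[
N(y_1,\dots,y_k)=\{\theta\in\Theta:\ f_\theta(y_1)=\dots=f_\theta(y_k)=0\}.
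\]
We first show that $\DD\eta$ has integral zero over every translate of $N=N(y_1,\dots,y_s)$.

A linear form $\ell$ on $\Theta$ that vanishes on $N$ can be written as $\ell(\theta)=\sum_{j=1}^sv_j\cdot f_\theta(y_j)$ with $v_j\in\R^d$. Write coordinates as superscripts, and set $y_j^0=1$ and $v_j^0=0$. In the general case and in the gradient case respectively, we have
\[
\ell(\theta_{ik})=\sum_{j=1}^sv_j^iy_j^k,\qquad\qquad\ell(\theta_{ik})=\sum_{j=1}^s\big(v_j^iy_j^k+v_j^ky_j^i\big),
\]
for $1\leq i\leq q$ and $0\leq k\leq q-1$. These matrices have rank at most $s$ and $2s$ respectively, which is less than $q$. Hence the symbol $\ell\mapsto\det(\ell(\theta_{ik}))$ of $\DD$ vanishes on the annihilator of $N$. Choose a basis of $\Theta$ that extends a basis of $N$. In the corresponding coordinates, each monomial of $\DD$ contains a derivative along $N$. Since $\eta$ has compact support, the claim follows.

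We now treat adaptive evaluations. Fix the seed $\omega$. The points $Y_k(\theta)$ and the bounded quantity $\Phi(\theta)=\phi(X_1)$ are then measurable functions of $\theta$. Set
\[
C_0(\theta)=\Theta,\qquad C_k(\theta)=\theta+N(Y_1(\theta),\dots,Y_k(\theta)),\quad 1\leq k\leq s.
\]
By induction on $k$, all the parameters in $C_k(\theta)$ lead to the same first $k$ points and the same first $k$ answers. For $k<s$, they therefore lead to the same point $Y_{k+1}$, and $C_k(\theta)$ is partitioned into parallel affine subspaces of the form $C_{k+1}(\theta')$.

The function $\Phi$ is constant on $C_s(\theta)$. By the first part of the proof, $\Phi\,\DD\eta$ has integral zero over $C_s(\theta)$ for every $\theta$. Fubini's theorem and a descending induction on $k$ show that it has integral zero over every $C_k(\theta)$, and in particular over $\Theta$. Averaging over $\omega$ concludes the proof.
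\end{proof}

\begin{lemma}\label{lem:chain}
We have $\DD(e_q^TA^{j-1}c)=0$ for $1\leq j<q$, and $\DD(e_q^TA^{q-1}c)=\pm(q-1)!$.
\end{lemma}

\begin{proof}
The polynomial $e_q^TA^{j-1}c$ has degree $j$, which gives the first claim. For the second, expand $\DD$ as a signed sum of the products $\prod_iD_{i\pi(i)}$ over the bijections $\pi:\{1,\dots,q\}\to\{0,\dots,q-1\}$. The graph with edges $i\to\pi(i)$ is the disjoint union of a path from $q$ to $0$ and possibly some cycles.

Applied to $e_q^TA^{q-1}c$, the product $\prod_iD_{i\pi(i)}$ counts the walks from $q$ to $0$ that use each of the $q$ edges exactly once. In the gradient case, edges may also be traversed backwards. In both cases there is no such walk if the graph has a cycle, since it is then disconnected. There is exactly one if the graph is a single path.

There are $(q-1)!$ bijections of the latter kind. When $0$ is identified with $q$, they all become cycles of length $q$, so they all have the same sign.
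\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:barrier}]
Let $\eta$ be a smooth probability density supported in $\mathcal K$. For the drift $f_\theta$, we have $\phi(0)=0$ and $\LL^j\phi(0)=e_q^TA^{j-1}c$ for $j\geq1$. By \eqref{eq:exact},
\[
\E_\theta[\phi(X(h))]=\sum_{j=1}^q\frac{h^j}{j!}\,e_q^TA^{j-1}c+O(h^{q+1}),
\]
uniformly on $\mathcal K$. We multiply by $\DD\eta$, integrate by parts, and use Lemmas \ref{lem:blind} and \ref{lem:chain}. This gives
\[
\int_\Theta\big(\E_\theta[\phi(X(h))]-\E_\theta[\phi(X_1)]\big)\,\DD\eta(\theta)\,d\theta=\pm\frac{h^q}{q}+O(h^{q+1}),
\]
where the right-hand side does not depend on the integrator. The theorem follows with $c_0=(2q\|\DD\eta\|_{L^1})^{-1}$.
\end{proof}

\begin{remark}
The ball $\mathcal K$ can be a small neighbourhood of $(-I,0)$, so the barriers already hold for well-conditioned ergodic Ornstein--Uhlenbeck processes. Moreover, the uniformity of the constants in Definition \ref{def:method} is not needed for methods such that $\E_\theta[\phi(X_1)]$ is continuous in $\theta$. For such a method and for $m\in\N$, the set of parameters with error at most $mh^{q+1}$ for all $h\in(0,1]$ is closed. By Theorem \ref{thm:barrier}, it contains no ball. Baire's theorem then gives a dense set of affine drifts for each of which the method fails to have weak order $q$.
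\end{remark}

\end{document}
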